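# A short proof of the logarithmic Kazhdan–Lusztig correspondence for $\mathcal W(2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Creutzig, Lentner and Rupert characterized a braided tensor structure on the modules of $u_i(\mathfrak{sl}_2)$. They deduced that the modules of the triplet vertex algebra $\mathcal W(2)$ form the representation category of the symplectic fermion quasi-Hopf algebra. We give a short proof of both statements, by showing that a braided tensor category with these fusion rules is determined by one eigenvalue of its braiding. The argument uses Temperley–Lieb diagrams with two extra generators.

## 1. Introduction

Tensor categories are $\mathbb C$-linear, abelian and rigid, with simple unit $\mathbf 1$, as in [EGNO]. Braidings are denoted by $c$.

### 1.1 The theorem

Let $U=u_i(\mathfrak{sl}_2)$ be the algebra generated by $E,F,K$ with relations
$$K^4=1,\quad E^2=F^2=0,\quad KE=-EK,\quad KF=-FK,\quad [E,F]=\tfrac12(K-K^{-1}).$$
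Let $C=\mathbb C[K]\subset U$. For $a\in\mathbb Z_4$, let $\mathbb C_a$ be the one-dimensional $C$-module on which $K=i^a$. Fix $\beta$ with $\beta^4=-1$, and give $\operatorname{Rep}C$ the braided tensor structure with quadratic form $Q(a)=\beta^{a^2}$.

Induction from $\langle K,E\rangle$ and $\langle K,F\rangle$, with $E$ and $F$ respectively acting by zero, defines functors $\mathbb V,\overline{\mathbb V}:\operatorname{Rep}C\to\operatorname{Rep}U$. The Verma modules are $M_a=\mathbb V(\mathbb C_a)$. A braided oplax structure on $\mathbb V$ consists of maps
$$\delta_{a,b}:M_{a+b}\to M_a\otimes M_b,\qquad \varepsilon:M_0\to\mathbf 1$$
that are coassociative, counital and compatible with the braidings.

We keep two conventions from the setting of [CLR1].

- Frobenius–Perron dimensions in $\operatorname{Rep}U$ are the vector space dimensions [CLR1, §1.1.1(1)]. This holds for every quasi-Hopf structure on $U$.
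- Oplax structures are nondegenerate. We ask only that $\delta_{a,b}\ne0$, which follows from the condition "$\delta(1)$ is a generator" of [CLR1, §§1.1.2, 4.1]. The remark at the end shows that nondegeneracy cannot be omitted.

Let $\mathsf Q(\beta)$ be the quasi-triangular quasi-Hopf algebra $\mathsf Q(1,\beta)$ of Farsad, Gainutdinov and Runkel [FGR], which builds on [GR]. Its underlying algebra is $U$.

**Theorem A** ([CLR1, Theorem 1.1 and Corollary 1.2]).

1. *Up to braided tensor equivalence, $\operatorname{Rep}U$ has exactly one braided tensor structure for which $\mathbb V$ and $\overline{\mathbb V}$ are braided oplax. It is $\operatorname{Rep}\mathsf Q(\beta)$.*
2. *There is a braided tensor equivalence $\operatorname{Rep}\mathcal W(2)\simeq\operatorname{Rep}\mathsf Q(e^{\pi i/4})$.*

### 1.2 Known proofs

The proof in [CLR1] reconstructs a quasi-bialgebra, normalizes its coassociator, and solves for the coproduct and the $R$-matrix coefficient by coefficient. Part 2 also uses an abelian equivalence $\operatorname{Rep}\mathcal W(2)\simeq\operatorname{Rep}U$, and fusion products of modules from two free field realizations.

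Two other methods give the correspondence for every $\mathcal W(p)$.

- Gannon and Negron [GN] start from a self-dual generator and the Temperley–Lieb category. They use Ostrik's universal property of quantum $SL_2$ and de-equivariantization along Lusztig's quantum Frobenius.
- Creutzig, Lentner and Rupert [CLR2] use modules over a commutative algebra, relative Drinfeld centers and Nichols algebras. Lentner [L] streamlines this approach and extends it conditionally to higher rank.

A related result is the classification by Gelaki and Sebbag [GS] of nondegenerate braided categories with a Lagrangian subcategory $\operatorname{sRep}(W)$.

### 1.3 What is new

We deduce both parts of Theorem A from one recognition theorem.

**Theorem B.** *Let $\mathcal C$ be a finite braided tensor category with exactly four simple objects $\mathbf 1,\Pi,T,T\otimes\Pi$. Suppose that*

- *$\Pi\otimes\Pi\cong\mathbf 1$;*
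- *$T$ is projective and self-dual;*
- *$T\otimes T$ has composition factors $\mathbf 1,\mathbf 1,\Pi,\Pi$.*

*Then $c_{T,T}$ has a single eigenvalue $\beta$, and $\beta^4=-1$. Any two such categories with the same $\beta$ are braided tensor equivalent.*

The contribution is this statement and its elementary proof. Apart from basic properties of duals and projectives, the proof uses only the additivity of traces. It needs no reconstruction theorem, quantum Frobenius, de-equivariantization, Drinfeld center or Nichols algebra, and no pentagon or $R$-matrix has to be solved for.

The method also needs less input than [CLR1]. Uniqueness in part 1 uses only one of the two oplax functors, and part 2 does not assume an abelian equivalence. We do not treat $p>2$.

Recognizing a category from the tensor powers of one object goes back to Kazhdan and Wenzl [KW]. Moving generators across strands with a braiding is used in [MPS]. Lemma 4 adapts the jellyfish algorithm of Bigelow, Morrison, Peters and Snyder [BMPS]. Moore [Mo] studied related generators and relations inside the restricted quantum group.

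## 2. Proof of Theorem B

We take $\mathcal C$ to be strict and write $XY$ for the tensor product of objects. Juxtaposition of morphisms means composition. Recall that $\otimes$ is exact, that projectives form a tensor ideal, and that the dual of a projective is injective.

Fix duality maps $\cup:\mathbf 1\to T^2$ and $\cap:T^2\to\mathbf 1$, and an isomorphism $\mu:\mathbf 1\to\Pi^2$. Let $\cup_i,\cap_i,\sigma_i$ denote $\cup,\cap,c_{T,T}$ placed at positions $i,i+1$ of a power of $T$.

The composition factors of $T^3$ are projective, so
$$T^3\cong T^{\oplus2}\oplus(T\Pi)^{\oplus2}.\tag{1}$$
Together with $\operatorname{Hom}(S,T^n)\cong\operatorname{Hom}(TS,T^{n-1})$, this gives the following table.

| $n$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\dim\operatorname{Hom}(\mathbf 1,T^n)$ | 1 | 0 | 1 | 0 | 2 |
| $\dim\operatorname{Hom}(\Pi,T^n)$ | 0 | 0 | 0 | 0 | 2 |

The unit occurs twice in $T^2$, whereas $\dim\operatorname{Hom}(\mathbf 1,T^2)=1$. So $\mathbf 1$ is not projective, and hence
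$$\text{every composite }\mathbf 1\to P\to\mathbf 1\text{ with }P\text{ projective is zero.}\tag{2}$$
In particular $\cap\,\cup=0$.

A *diagram* is a noncrossing pairing of $m$ input points and $n$ output points. It defines a morphism $T^m\to T^n$ built from cups and caps. By the zigzag identities, diagrams compose by stacking, and the result is zero if a closed loop appears.

The diagrams $p=\cup\otimes\cup$ and $q=\cup_2\,\cup$ satisfy
$$\cap_1p=0,\qquad \cap_2p=\cup,\qquad \cap_1q=\cup,\qquad \cap_2q=0.\tag{3}$$
They therefore form a basis of $\operatorname{Hom}(\mathbf 1,T^4)$. By bending strands, diagrams also span $\operatorname{End}(T^2)$ and $\operatorname{Hom}(T,T^3)$.

### 2.1 Relations

**Lemma 1.**

(a) *We have $c_{T,T}=\beta+\beta^{-1}\cup\cap$ for a scalar $\beta$ with $\beta^4=-1$.*

(b) *We have $c_{\Pi,\Pi}=-1$ and $1_\Pi\otimes\mu=\mu\otimes1_\Pi$.*

*Proof.* (a) Write $c_{T,T}=\beta+\gamma\,\cup\cap$. Naturality of the braiding gives $\cap_1\sigma_2\sigma_1=\cap_2$ on $T^3$. Expanding,
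$$(\beta^2+\gamma^2)\cap_1+\beta\gamma\,\cap_2=\cap_2 .$$
Precomposing with $\cup_1$ and $\cup_2$ gives $\beta\gamma=1$ and $\beta^2+\gamma^2=0$.

(b) The scalar $d(X)=\mathrm{ev}_X\,c_{X,X^*}\,\mathrm{coev}_X$ is the trace of the natural Drinfeld morphism $X\to X^{**}$. It is therefore additive on short exact sequences [EGNO, §§4.7, 8.9]. By (2),
$$0=d(T^2)=2+2d(\Pi).$$
Let $s$ be the scalar $c_{\Pi,\Pi}$. Naturality gives
$$1_\Pi\otimes\mu=c_{\Pi^2,\Pi}(\mu\otimes1_\Pi)=s^2(\mu\otimes1_\Pi).$$
Take $\Pi^*=\Pi$ and $\mathrm{coev}_\Pi=\mu$. The zigzag identity $(\mathrm{ev}_\Pi\otimes1)(1\otimes\mu)=1$ then gives $\mathrm{ev}_\Pi\,\mu=s^{-2}$. Hence $s^{-1}=d(\Pi)=-1$. ∎

Since $(\cup\cap)^2=0$, the only eigenvalue of $c_{T,T}$ is $\beta$.

Let $W=\operatorname{Hom}(\Pi,T^4)$. Since $\operatorname{Hom}(\Pi,T^2)=0$, we have
$$\cap_ix=0,\quad\text{and hence}\quad \sigma_ix=\beta x\qquad(x\in W,\ i=1,2,3).\tag{4}$$

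**Lemma 2.** *The space $W$ has a basis $x_1,x_2$ such that*
$$\cap_3\cap_4(x_a\otimes x_b)\,\mu=(b-a)\,p\qquad(a,b\in\{1,2\}).\tag{5}$$

Here $\cap_3\cap_4$ joins the last two strands of $x_a$ to the first two strands of $x_b$.

*Proof.* For $x,y\in W$, the morphism $\cap_3\cap_4(x\otimes y)\mu:\mathbf 1\to T^4$ is killed by $\cap_1$, by (4). By (3) it equals $\omega(x,y)\,p$ for a bilinear form $\omega$, and
$$\cap_2\cap_3\cap_4(x\otimes y)\mu=\omega(x,y)\,\cup .\tag{6}$$
As $\dim W=2$, it suffices to show that $\omega$ is nonzero and skew-symmetric.

*Nonzero.* Let $x\ne0$. By duality,
$$\hat x=\cap_2\cap_3\cap_4(x\otimes1_{T^3}):\Pi T^3\to T$$
is nonzero. Since $T$ is simple and projective, $\hat x$ has a section $t$. Since $\Pi\otimes-$ is an equivalence, there is $y\in W$ with $(1_\Pi\otimes y)\mu=(t\otimes1_T)\cup$. The left side of (6) is then $(\hat xt\otimes1_T)\cup=\cup$. So $\omega(x,y)=1$.

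*Skew-symmetric.* Let $H_n\in\operatorname{End}(T^n)$ be the half twist, the positive braid in which each pair of strands crosses once. Then $H_4$ has six crossings, and $H_8=c_{T^4,T^4}(H_4\otimes H_4)$. By (4) and Lemma 1(b),
$$H_8(x\otimes y)\mu=-\beta^{12}(y\otimes x)\mu.\tag{7}$$

We can perform $H_{2n}$ by first crossing the two middle strands and then moving them together as one object $T^2$. Naturality and $\cap\,c_{T,T}=\beta\,\cap$ therefore give
$$\cap_nH_{2n}=\beta H_{2n-2}\cap_n .$$
Apply $\cap_2\cap_3\cap_4$ to (7), use this identity three times, and use $H_2\cup=\beta\,\cup$. The result is
$$\beta^4\omega(x,y)=-\beta^{12}\omega(y,x).$$
Since $\beta^8=1$, the form is skew-symmetric. ∎

### 2.2 A spanning set

For a word $\mathbf a=(a_1,\dots,a_k)$ in $\{1,2\}$, put $x_{\mathbf a}=x_{a_1}\otimes\dots\otimes x_{a_k}$. For even $k\ge0$ and a diagram $D:T^{m+4k}\to T^n$, put
$$z_{\mathbf a}=x_{\mathbf a}\,\mu^{\otimes k/2}:\mathbf 1\to T^{4k},\qquad [D,\mathbf a]=D\,(1_{T^m}\otimes z_{\mathbf a}):T^m\to T^n.$$

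**Lemma 3.** *The morphisms $[D,\mathbf a]$ span $\operatorname{Hom}(T^m,T^n)$.*

*Proof.* Every morphism $T^m\to T^n$ is obtained by applying caps to $1_{T^m}\otimes f$ for some $f:\mathbf 1\to T^{m+n}$. An isomorphism $\mathbf 1\to\Pi^k$ exists only for even $k$, and is then proportional to $\mu^{\otimes k/2}$. So it suffices to prove the following claim.

> If $S$ is a power of $\Pi$, then every $f:S\to T^n$ is a linear combination of morphisms $D\,x_{\mathbf a}\,\nu$, where $D$ is a diagram and $\nu:S\to\Pi^k$ is an isomorphism.

For $n\le4$ this follows from the table and the bases found above. For $n>4$, apply (1) to the last three factors of $T^n$. This writes $f$ as a sum of morphisms $(1_{T^{n-3}}\otimes g)\,h$ of two kinds.

In the first kind, $g:T\to T^3$ and $h:S\to T^{n-2}$. Then $g$ is a combination of diagrams, and induction applies to $h$.

In the second kind, $g:T\Pi\to T^3$ and $h:S\to T^{n-2}\Pi$. By duality,
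$$g=\cap_1(1_T\otimes x),\qquad h=(h'\otimes1_\Pi)(1_S\otimes\mu)$$
for some $x\in W$ and $h':S\Pi\to T^{n-2}$. Thus
$$(1\otimes g)\,h=\cap_{n-2}(h'\otimes x)(1_S\otimes\mu),$$
and induction applies to $h'$. ∎

### 2.3 Evaluation

**Lemma 4.** *For $m=n=1$, the morphism $[D,\mathbf a]$ is a scalar multiple of $1_T$, and the scalar depends only on $D$ and $\mathbf a$, not on $\mathcal C$.*

*Proof.* We use induction on the length $k$ of $\mathbf a$. For $k=0$ the scalar is $1$.

Let $k\ge2$. Reading around the boundary, divide the endpoints of $D$ into consecutive blocks $B_0,\dots,B_{k+1}$. The block $B_0$ is the input $T$, the block $B_{k+1}$ is the output $T$, and for $1\le j\le k$ the block $B_j$ consists of the four strands of $x_{a_j}$.

If an arc has both ends in one block, then some arc joins two adjacent points of that block. In that case $[D,\mathbf a]=0$ by (4). Assume from now on that no such arc exists.

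There is a block $B_j$, with $1\le j\le k$, all of whose arcs go to $B_{j-1}$ or $B_{j+1}$. This is clear if every arc joins consecutive blocks. Otherwise choose an arc from $B_r$ to $B_l$ with $l-r\ge2$ minimal. By planarity the arcs from $B_{r+1}$ end in $B_r,\dots,B_l$, so by minimality we can take $j=r+1$.

At least two of the four arcs from $B_j$ go to the same neighbour, which must be a block of size four. The arcs between these two blocks are nested. Since no arc stays within a block, the two innermost ones join the last two points of the left block to the first two points of the right block.

Relation (5) now replaces the corresponding generators $x_a,x_b$ and these two arcs by $(b-a)\,p\,\mu^{-1}$. By Lemma 1(b), applying $\mu^{-1}$ to any two adjacent outputs of $\mu^{\otimes k/2}$ gives $\mu^{\otimes(k/2-1)}$. So $[D,\mathbf a]$ is either zero, because a loop has appeared, or equal to $(b-a)[D',\mathbf a']$ with $\mathbf a'$ of length $k-2$. This reduction depends only on $D$ and $\mathbf a$. ∎

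### 2.4 The equivalence

Let $(\mathcal C',T')$ be a second category as in Theorem B, with the same $\beta$. Make the same constructions in $\mathcal C'$, and mark them with primes. Let
$$\Gamma(m,n)\subset\operatorname{Hom}(T^m,T^n)\oplus\operatorname{Hom}(T'^m,T'^n)$$
be the span of the pairs $([D,\mathbf a],[D,\mathbf a]')$. By Lemma 3, it projects onto each summand. We show that $\Gamma$ is the graph of a braided monoidal isomorphism.

**Closure.** By Lemma 1(a), a braid expands into the same combination of diagrams in both categories. So $\Gamma$ contains the pairs of identities and the pairs of braidings. In both categories we have
$$[D_2,\mathbf b]\,[D_1,\mathbf a]=[D_2(D_1\otimes1),\mathbf{ab}],\qquad 1_T\otimes[D,\mathbf a]=[1_T\otimes D,\mathbf a],$$
$$z_{\mathbf a}\otimes1_T=c_{T,T^{4k}}(1_T\otimes z_{\mathbf a}).$$
Thus $\Gamma$ is closed under composition and under tensoring with an identity on either side. It is therefore closed under tensor products.

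**$\Gamma$ is a graph.** Suppose that $(f,0)\in\Gamma(m,n)$ with $f\ne0$, and let $I$ be the image of $f$. By (1), $T$ is a composition factor of $IT^l$ for $l=2$ or $l=3$. The object $IT^l$ is the image of $f\otimes1_{T^l}$.

Since $T$ is simple, projective and injective, it is a direct summand of this image. The inclusion lifts to $h:T\to T^{m+l}$, and the projection extends to $g:T^{n+l}\to T$. Then
$$g\,(f\otimes1_{T^l})\,h=1_T .$$
Choose elements of $\Gamma$ with first components $g$ and $h$. Closure gives $(1_T,0)\in\Gamma(1,1)$. But Lemma 4 says that $\Gamma(1,1)=\mathbb C\,(1_T,1_{T'})$, a contradiction.

The same argument applies with $\mathcal C$ and $\mathcal C'$ exchanged. Hence $\Gamma$ defines a linear braided monoidal isomorphism $\Theta$ between the full subcategories on the objects $T^n$ and $T'^n$, $n\ge0$. Extend it to finite direct sums.

**Extension to $\mathcal C$.** The object $G=T^3\oplus T^4$ is projective. By (1) and the dual of the table, it surjects onto all four simple objects. So $G$ is a projective generator of $\mathcal C$, and likewise $G'$ is one of $\mathcal C'$.

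The functor $\Theta$ identifies $A=\operatorname{End}(G)$ with $\operatorname{End}(G')$. It also identifies the $A$-modules $\operatorname{Hom}(G,T^n)$ and $\operatorname{Hom}(G',T'^n)$, naturally in $T^n$. Thus the equivalence
$$\mathcal C\simeq\operatorname{mod}\text{-}A\simeq\mathcal C'$$
extends $\Theta$ up to natural isomorphism. We denote it by $\Theta$ too.

The functors $\Theta(X)\otimes\Theta(Y)$ and $\Theta(X\otimes Y)$ are exact in each variable, and every object has a presentation by sums of copies of $G$. So the natural isomorphism between them on powers of $T$ extends uniquely to all $X,Y$. The associativity, unit and braiding axioms hold on powers of $T$. By naturality and exactness, they hold on all quotients of sums of these, that is, on all objects. This proves Theorem B. ∎

## 3. Proof of Theorem A

### 3.1 Uniqueness

The central element $K^2$ splits $U$ into two factors of dimension eight.

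- The factor $K^2=-1$ is semisimple, with two-dimensional simple modules $M_1$ and $M_3$.
- The factor $K^2=1$ is $\Lambda(KE,F)\rtimes\mathbb Z_2$. Its simple modules $X_0,X_2$ are one-dimensional, with $K=1,-1$ respectively. The projective cover $P_a$ of $X_a$ has basis $v,Ev,Fv,EFv$. Its socle is $X_a$, and its composition factors are $X_0,X_0,X_2,X_2$.

The module $M_0$ has a unique nonzero proper submodule, isomorphic to $X_2$, and the quotient is $X_0$.

Consider a braided tensor structure on $\operatorname{Rep}U$ for which $\mathbb V$ is braided oplax. Dimensions are multiplicative and invariant under duality, since they are Frobenius–Perron dimensions. We check the hypotheses of Theorem B for $\Pi=X_2$ and $T=M_1$.

The counit $\varepsilon:M_0\to\mathbf 1$ is nonzero, so $\mathbf 1\cong X_0$ and $\ker\varepsilon\cong\Pi$. The only other one-dimensional module is $\Pi$. Hence $\Pi^*\cong\Pi$, and the one-dimensional object $\Pi^2$ is isomorphic to $\mathbf 1$.

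The object $TT^*$ is projective, has dimension four and contains $\mathbf 1$. So $TT^*\cong P_0$. It follows that
$$\operatorname{Hom}(\Pi T,T)\cong\operatorname{Hom}(\Pi,P_0)=0,$$
and therefore $T\Pi\cong\Pi T\cong M_3$.

To see that $T$ is self-dual, let $N=\ker\delta_{1,3}$. This is a proper submodule of $M_0$, so $\varepsilon(N)=0$. Up to associators, coassociativity gives
$$(\delta_{1,3}\otimes1)\,\delta_{0,0}=(1\otimes\delta_{3,0})\,\delta_{1,3}.$$
Hence $\delta_{0,0}(N)\subset N\otimes M_0$, and so $N=(\varepsilon\otimes1)\delta_{0,0}(N)=0$. Thus $T\otimes M_3$ contains $M_0$, and with it $\Pi$. Since $TT^*\cong P_0$ has socle $\mathbf 1$, we get $T^*\not\cong M_3$. Therefore $T^*\cong T$ and $T^2\cong P_0$.

Finally, $c_{T,T}\,\delta_{1,1}=Q(1)\,\delta_{1,1}$ and $\delta_{1,1}\ne0$. So the eigenvalue of $c_{T,T}$ is the given $\beta$, and Theorem B proves uniqueness.

### 3.2 Existence

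We use the definition of $\mathsf Q(\beta)$ in [FGR, §3]. It has generators $K,f^\pm$ and is identified with $U$ by $E=Kf^+$, $F=f^-$. Its structure has the form
$$\Delta(K)=K\otimes K,\qquad \Delta(f^\pm)=f^\pm\otimes1+g_\pm\otimes f^\pm,$$
$$\Phi=\Phi_C,\qquad R=R_C\,(1\otimes1-2f^-g_-\otimes f^+),$$
and its counit kills $f^\pm$. Here $g_\pm\in C$, and $\Phi_C\in C^{\otimes3}$ and $R_C\in C^{\otimes2}$ define the braided structure on $\operatorname{Rep}C$ with quadratic form $Q$.

Let $v_a$ be the highest weight generator of $M_a$. The vector $v_a\otimes v_b$ has $K$-eigenvalue $i^{a+b}$ and is killed by $f^+$. So there are nonzero module maps with
$$\delta_{a,b}(v_{a+b})=v_a\otimes v_b,\qquad \varepsilon(v_0)=1.$$
The braided oplax axioms can be checked on highest weight generators. They hold there because $\Phi$ and $R$ act on tensor products of the $v_a$ as $\Phi_C$ and $R_C$.

The same argument with $f^-$ in place of $f^+$ applies to $\overline{\mathbb V}$. This proves part 1. By §3.1, it also shows that $\operatorname{Rep}\mathsf Q(\beta)$ satisfies the hypotheses of Theorem B, with eigenvalue $\beta$.

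### 3.3 The triplet algebra

We use the following established facts, which are also inputs to [CLR1].

1. The category $\operatorname{Rep}\mathcal W(2)$ of finite-length modules is a finite braided tensor category. Its braided monoidal structure comes from [AM, Hu, HLZ], and its rigidity from [TW, MY].
2. Its simple objects are four modules $W_{r,s}$, $r,s\in\{1,2\}$, with $W_{1,1}=\mathbf 1$ and $W_{2,1}\boxtimes W_{r,s}\cong W_{3-r,s}$. The module $W_{1,2}$ is projective and self-dual. Its tensor square has composition factors $W_{1,1}$ and $W_{2,1}$, each twice [TW, MY].
3. $\mathcal W(2)$ is a subalgebra of the lattice vertex algebra $V_L$, where $L=2\mathbb Z\subset\mathbb R$. The simple $V_L$-modules restrict to finite-length modules, and $W_{1,2}$ is the restriction of $V_{L+1/2}$ [AM].

By facts 1 and 2, Theorem B applies with $\Pi=W_{2,1}$ and $T=W_{1,2}$. It remains to find $\beta$.

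Write $|\lambda\rangle$ for the Fock vector of charge $\lambda$. The space of $V_L$-intertwining operators of type $\binom{V_{L+1}}{T\ \ T}$ is one-dimensional [DL, Ch. 12]. It is spanned by a lattice vertex operator $\mathcal Y$ with
$$\mathcal Y\big(|\tfrac12\rangle,z\big)|\tfrac12\rangle=z^{1/4}\big(|1\rangle+O(z)\big).$$
The operator $\mathcal Y'(u,z)v=e^{zL_{-1}}\mathcal Y(v,e^{\pi i}z)u$ is an intertwining operator of the same type. Comparing leading terms gives $\mathcal Y'=e^{\pi i/4}\mathcal Y$.

By the definition of the tensor product, $\mathcal Y$ corresponds to a nonzero $\mathcal W(2)$-module map $f:T\boxtimes T\to V_{L+1}$. By the definition of the braiding [HLZ], $\mathcal Y'$ corresponds to $f\,c_{T,T}$. Hence $f\,c_{T,T}=e^{\pi i/4}f$, and $\beta=e^{\pi i/4}$. Theorem B now gives
$$\operatorname{Rep}\mathcal W(2)\simeq\operatorname{Rep}\mathsf Q(e^{\pi i/4}).$$
This proves Theorem A. ∎

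With the reverse braiding, the same proof gives $e^{-\pi i/4}$, the value used in [FGR].

**Remark (nondegeneracy is needed).** The four categories $\operatorname{Rep}\mathsf Q(\beta)$ are pairwise inequivalent, since $Q(1)=Q(3)=\beta$ is the self-braiding eigenvalue of both simple projectives.

Take any one of them, and in §3.2 replace $\delta_{a,b}$ by zero whenever both $a$ and $b$ are nonzero. The axioms with at most one nonzero index are unchanged and do not involve $\beta$. All the others become $0=0$. The resulting degenerate structure is therefore braided oplax for all four quadratic forms, and likewise for $\overline{\mathbb V}$.

So nondegeneracy does not follow from coassociativity, although [CLR1, §4.1] suggests that it does. It has to be read as a hypothesis of Theorem A(1), as it is in their general theorem in §1.1.2.
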